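\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{2n-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ab}{\bar{\mathcal{A}}}
\newcommand{\Tw}{T_{\underline{w}}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tid}{\widetilde{\mathrm{id}}}
\newcommand{\rr}[1]{\widetilde{r}_{#1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

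\begin{document}

\title{A short construction of the spectral selectors on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Allais, Arlove and Sandon on spectral selectors for contact isotopies of lens spaces. The non-linear Maslov index is read off from an explicit function, and cup products and Poincar\'e duality suffice to show that it is well defined. We obtain the triangle inequality and the duality of the selectors in a sharper form, without floors or ceilings.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k \geq 2$ and positive integers $\underline{w} = (w_1, \dots, w_n)$ prime to $k$. Let a generator of $\Z_k$ act on $\C^n$ by multiplying the $j$-th coordinate by $e^{2\pi i w_j/k}$, and let $L = L_k^{2n-1}(\underline{w})$ be the lens space $\Sph/\Z_k$. The form $\sum_j (x_j dy_j - y_j dx_j)$ restricts to a contact form $\bar\alpha_0$ on $\Sph$, which descends to a contact form $\alpha_0$ on $L$. The Reeb flow $\{r_t\}$ of $\alpha_0$ is induced by $z \mapsto e^{it}z$. We write $\Tw$ for its period, and $\lceil \cdot \rceil_{\Tw}$ and $\lfloor \cdot \rfloor_{\Tw}$ for rounding up and down to $\Tw \Z$.

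Let $\G = \widetilde{\Cont_0}(L, \ker\alpha_0)$ be the group of contact isotopies $\{\phi_t\}_{t \in [0,1]}$ with $\phi_0 = \mathrm{id}$, up to homotopy with fixed endpoints, and let $\rr{T} \in \G$ be the class of $\{r_{Tt}\}_{t \in [0,1]}$. The bi-invariant relation $\tphi \leq \tpsi$ means that some isotopy in the class $\tpsi\,\tphi^{-1}$ has non-negative contact Hamiltonian. A basic neighborhood of $\tphi$ for the $\mathcal{C}^1$-topology consists of the elements $[\{\chi_t\}]\,\tphi$ with all $\chi_t$ in a given $\mathcal{C}^1$-neighborhood of the identity.

An isotopy representing $\tphi$ lifts to a $\Z_k$-equivariant contact isotopy of $\Sph$ starting at the identity. Denote its endpoint by $\bar\phi$, and define $g$ by $\bar\phi^*\bar\alpha_0 = e^g\bar\alpha_0$. A point $x \in \Sph$ is a \emph{translated point of $\bar\phi$ of translation $T$} if $\bar\phi(x) = e^{iT}x$ and $g(x) = 0$; for $T = 0$ it is called a \emph{discriminant point}. It is \emph{non-degenerate} if $X = 0$ is the only vector of $T_x\Sph$ with $d\bar\phi(X) = e^{iT}X$ and $dg(X) = 0$. The set of all translations is the action spectrum $\Ab(\tphi) \subset \R$.

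The purpose of this article is to give a simple proof of the following result. It is \cite[Theorem 1.1]{AAS}, except that the first formulas of (\ref{m:triangle}) and (\ref{m:PD}) are stronger than those stated there.

\begin{thm}[Spectral selectors]\label{thm:main}
There are maps $c_j \colon \G \to \R$, $j \in \Z$, with $c_j \leq c_{j+1}$, such that the following holds for all $\tphi, \tpsi \in \G$ and $j, l \in \Z$.
\begin{enumerate}
\item \emph{Spectrality:} $c_j(\tphi) \in \Ab(\tphi)$.

\item \emph{Normalization:} $c_0(\tid) = 0$.

\item \emph{Relation with translated points:} the numbers $c_j(\tphi)$ are pairwise distinct when every translated point of $\bar\phi$ is non-degenerate. If $c_j(\tphi) = c_{j+m}(\tphi) = T$ with $m \geq 1$, and if $k$ is even, $j$ is odd or $m > 1$, then $\bar\phi$ has infinitely many translated points of translation $T$.

\item \emph{Non-degeneracy:} $c_{-2n+1}(\tphi) = c_0(\tphi) = 0$ implies $\bar\phi = \mathrm{id}$.

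\item\label{m:Reeb} \emph{Composition with the Reeb flow:} $c_j(\rr{T}\tphi) = c_j(\tphi) + T$ for $T \in \R$, and so $c_0(\rr{T}) = T$.

\item \emph{Periodicity:} $c_{j+2n}(\tphi) = c_j(\tphi) + 2\pi$.

\item\label{m:mono} \emph{Monotonicity:} $\tphi \leq \tpsi$ implies $c_j(\tphi) \leq c_j(\tpsi)$.

\item\label{m:cont} \emph{Continuity:} $c_j$ is $\mathcal{C}^1$-continuous. If $H_t$ is the $\alpha_0$-Hamiltonian of an isotopy in the class $\tphi\,\tpsi^{-1}$, then
\[
\int_0^1 \min H_t \, dt \leq c_j(\tphi) - c_j(\tpsi) \leq \int_0^1 \max H_t \, dt \,.
\]

\item\label{m:triangle} \emph{Triangle inequality:} if one of $k$, $j$, $l$ is even, then
\[
c_{j+l}(\tphi\,\tpsi) \leq c_j(\tphi) + c_l(\tpsi) \,.
\]
Hence $c_{j+l}(\tphi\,\tpsi) \leq c_j(\tphi) + \lceil c_l(\tpsi) \rceil_{\Tw}$ and $\lceil c_{j+l}(\tphi\,\tpsi) \rceil_{\Tw} \leq \lceil c_j(\tphi) \rceil_{\Tw} + \lceil c_l(\tpsi) \rceil_{\Tw}$.

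\item \emph{Conjugation invariance:} $\lceil c_j(\tpsi\,\tphi\,\tpsi^{-1}) \rceil_{\Tw} = \lceil c_j(\tphi) \rceil_{\Tw}$.

\item\label{m:PD} \emph{Poincar\'e duality:}
\[
c_j(\tphi) = - c_{-j-(2n-1)}(\tphi^{-1}) \,.
\]
Hence $\lceil c_j(\tphi) \rceil_{\Tw} = - \lfloor c_{-j-(2n-1)}(\tphi^{-1}) \rfloor_{\Tw}$.
\end{enumerate}
\end{thm}

Allais, Arlove and Sandon obtain the $c_j$ as the jumping times of $T \mapsto \mu(\rr{-T}\tphi)$. Here $\mu$ is the non-linear Maslov index, introduced by Givental \cite{Giv} for real projective spaces and constructed on lens spaces by Granja, Karshon, Pabiniak and Sandon \cite{GKPS}, along the lines of Th\'eret \cite{Th}. Their proof depends on two substantial results of \cite{GKPS}: the uniqueness of families of generating functions up to stabilization and fibre preserving homeomorphism, and the quasi-additivity of the cohomological index under equivariant joins, which requires a join operation in equivariant homology. It also uses a transversality argument for the triangle inequality, and Weinstein neighborhoods for $\mathcal{C}^1$-continuity.

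We keep their definition of the $c_j$, but construct $\mu$ from scratch and need none of these four ingredients. To a factorization $\bs$ of $\tphi$ into small elements we attach an explicit homogeneous function, and we define $\mu(\bs)$ as a normalized cohomological index of the set where this function is positive. If $\bar\phi$ has no discriminant points, Poincar\'e duality gives
\[
\mu(\bs) + \mu(\bs^{-1}) = 2n \,.
\]
A small deformation of $\bs$ cannot decrease either term, because cycles are compact. Appending trivial factors cannot increase either term, by a cup product estimate. As the sum is constant, both operations preserve $\mu(\bs)$, which therefore depends only on $\tphi$. This observation replaces both the uniqueness theorem and the join theorem. Moreover, the function is symmetric under cyclic permutation of the factors, so $\mu$ is invariant under conjugation. The last three properties of Theorem \ref{thm:main} then take a few lines each. We quote only textbook material: the cohomology of lens spaces, Poincar\'e--Lefschetz duality, Sard's theorem and elementary Morse theory.

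Several of our tools come from earlier work. The function \eqref{eq:F} is a discrete action in the spirit of Chaperon \cite{Cha} and Givental. Up to a linear change of variables it is the one used by Allais in \cite{A1, A2, A3}, and its cyclic symmetry is exploited in \cite{A2} for iterates. The cohomological index goes back to Fadell and Rabinowitz \cite{FR}. Its duality property is proved for regular level sets in \cite{AAS}, where it serves to establish (\ref{m:PD}). Parts (iii) and (iv) of Lemma \ref{lem:top} are versions of the Lusternik--Schnirelmann and Morse estimates of \cite{GKPS}. The comparison of a composition with a direct sum in Lemma \ref{lem:words} is taken from \cite{Giv, GKPS, AAS}, and we deduce (\ref{m:Reeb})--(\ref{m:mono}) and the inequality in (\ref{m:cont}) from the properties of $\mu$ as in \cite{AAS}.

\begin{rmk}
Triangle inequalities without ceilings are known for the order selectors of Allais and Arlove \cite{AA}, which also satisfy an exact duality, and for the spectral invariant that Cant, Kilgore and Zhang \cite{CKZ} define by equivariant Floer cohomology. The latter work also constructs an analogue of $\mu$ and recovers part of the results of \cite{GKPS, AAS}. Our selectors are the same as those of \cite{AAS}; see Remark \ref{rmk:same}.
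\end{rmk}

Section \ref{sec:mu} contains the construction of $\mu$, and Section \ref{sec:c} the proof of Theorem \ref{thm:main}.

\section{The non-linear Maslov index}\label{sec:mu}

Let $p$ be the least prime factor of $k$. We call a pair of integers $(a,b)$ \emph{admissible} if one of $k$, $a$, $b$ is even. Put $V = \C^n$, with the Euclidean product $\langle \cdot, \cdot \rangle$ and the symplectic form $\omega(u,v) = \langle iu, v \rangle$. The subgroup $\Z_p \subset \Z_k$ acts diagonally on $V^N$, freely outside the origin. From now on \emph{equivariant} refers to the action of $\Z_p \times \R_{>0}$, and (co)homology is singular with coefficients in $\Z_p$ unless stated otherwise.

\subsection*{The cohomological index}

The quotient $\Lambda = (V^N \smallsetminus \{0\})/(\Z_p \times \R_{>0})$ is a lens space of dimension $d-1$, where $d = 2nN$. We identify its open subsets with their preimages in $V^N \smallsetminus \{0\}$, and call them \emph{cones}. The groups $H^a(B\Z_p) \cong \Z_p$, $a \geq 0$, have generators $e_a$ with
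\[
e_a e_b = e_{a+b} \ \text{ for $(a,b)$ admissible}, \qquad \beta e_a = e_{a+1} \ \text{ for $a$ odd},
\]
where $\beta$ is the Bockstein homomorphism. For $a < d$ the pullback of $e_a$ by the classifying map, still denoted $e_a$, generates $H^a(\Lambda) \cong \Z_p$ (see \cite[Examples 2.43 and 3.41, Section 3.E]{Ha}). By the two relations, $e_{a+1}$ vanishes on every subset on which $e_a$ vanishes. The \emph{index} $\ind X$ of a cone $X$ is the least $a$ such that $e_a$ vanishes on $X$. Thus $\ind(V^N \smallsetminus \{0\}) = 2nN$, and for cones $X$ and $Y$ we have
\begin{gather}
\ind X \leq \ind Y \quad \text{if there is a continuous equivariant map $X \to Y$}, \label{eq:mono} \\
\ind(X \cup Y) \leq a + b \quad \text{if $\ind X \leq a$, $\ind Y \leq b$ and $(a,b)$ is admissible}. \label{eq:sub}
\end{gather}
In \eqref{eq:mono}, which is the naturality of classifying maps, the cones may lie in different spaces $V^N$. For \eqref{eq:sub}, lift $e_a$ to $H^a(X \cup Y, X)$ and $e_b$ to $H^b(X \cup Y, Y)$; the product of the lifts lies in $H^{a+b}(X \cup Y, X \cup Y) = 0$.

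A function $F \colon V^N \to \R$ is \emph{conical} if it is $\Z_p$-invariant, positively homogeneous of degree $2$, and $\mathcal{C}^1$ with Lipschitz gradient. Its restriction to the unit sphere induces a function $f$ on $\Lambda$. Let $K$ be the set of critical points of $f$ in $f^{-1}(0)$. By Euler's identity, $K$ is the image of the set of non-zero critical points of $F$. In analogy with quadratic forms, set
\[
\ind_+ F = \ind \{F > 0\} \,, \qquad \nul F = d - \ind_+ F - \ind_+(-F) \,.
\]

\begin{lemma}\label{lem:top}
Let $F$ be conical.
\begin{enumerate}
\item If $F'$ is conical and $f'$ is uniformly close enough to $f$, then $\ind_+ F' \geq \ind_+ F$.
\item The least index of an open neighborhood of $\{f \geq 0\}$ is $\ind_+ F + \nul F$. In particular $\nul F \geq 0$.
\item If $\ind_+ F \leq a$, if $K$ lies in a cone $W$ with $\ind W \leq b$, and if $(a,b)$ is admissible, then $\ind_+ F + \nul F \leq a + b$. In particular $\nul F = 0$ when $K$ is empty.
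\item If $f$ is smooth near $K$ and all points of $K$ are non-degenerate critical points, then $\nul F \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A class $e_a$ that does not vanish on $\{f > 0\}$ is non-zero on some cycle in this set. The cycle has compact support, so it also lies in $\{f' > 0\}$.

(ii) Let $A = \{f \geq 0\}$, $U = \{f < 0\}$ and $0 \leq a < d$. Since $\Lambda$ is closed and orientable, Poincar\'e--Lefschetz duality \cite[Section VI.8]{Br} identifies the restriction map $H^a(\Lambda) \to \varinjlim H^a(O)$, where $O$ runs over the open neighborhoods of $A$, with the map $H_{d-1-a}(\Lambda) \to H_{d-1-a}(\Lambda, U)$. So $e_a$ vanishes near $A$ if and only if $H_{d-1-a}(U) \to H_{d-1-a}(\Lambda)$ is onto. This means that $e_{d-1-a}$ does not vanish on $U$, that is, $a \geq d - \ind U = \ind_+ F + \nul F$.

(iii) The time-one map $\eta$ of the gradient flow of $f$ is a homeomorphism isotopic to the identity, so $X = \eta^{-1}(\{f > 0\})$ has index $\ind_+ F$. As $X$ contains $A \smallsetminus K$, the cone $X \cup W$ is a neighborhood of $A$. Now apply \eqref{eq:sub} and (ii). If $K$ is empty, take $W = \emptyset$, $b = 0$ and $a = \ind_+ F$.

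(iv) Let $a = \ind_+ F$. The set $K$ is finite, so it lies in a disjoint union of open balls, which has index at most $1$. If $a$ is even we conclude by (iii). Suppose that $a$ is odd. The points of $K$ are isolated critical points, so for small $\epsilon > 0$ there is no non-zero critical value in $[-\epsilon, \epsilon]$. The integral homology of the pair $(\{f \geq -\epsilon\}, \{f \geq \epsilon\})$ is then the direct sum of the critical groups of $-f$ at the points of $K$, and is free by the Morse lemma (see \cite[Section I.4]{Ch}, which covers $\mathcal{C}^1$ functions). Hence every mod $p$ class of this pair has an integral lift, and is killed by $\beta$. Since $e_a$ vanishes on $\{f \geq \epsilon\}$, its restriction to $\{f \geq -\epsilon\}$ comes from the pair. Therefore $e_{a+1} = \beta e_a$ vanishes on $\{f \geq -\epsilon\}$, and (ii) gives $\nul F \leq 1$.
\end{proof}

\subsection*{The discrete action}

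The group $\G$ acts on $V$: an element $\tphi$ acts by the map
\begin{equation}\label{eq:lift}
\Phi(\rho x) = \rho \, e^{-g(x)/2} \, \bar\phi(x) \,, \qquad \rho \geq 0, \ x \in \Sph .
\end{equation}
This is an equivariant homeomorphism, and outside the origin it is a diffeomorphism preserving the $1$-form $\omega(z, dz) = \rho^2 \bar\alpha_0$. The element $\rr{T}$ acts by $e^{iT}$, and the translated points of $\bar\phi$ of translation $T$ are the unit vectors $x$ with $\Phi(x) = e^{iT}x$. We call $\tphi$ \emph{regular} if $\Phi$ fixes only the origin. Thus $\rr{-T}\tphi$ is regular if and only if $T \notin \Ab(\tphi)$.

\begin{lemma}\label{lem:Sard}
The set $\Ab(\tphi)$ has measure zero.
\end{lemma}

\begin{proof}
Let $\theta(x) \in \R/2\pi\Z$ be the argument of the Hermitian product $\langle x, \bar\phi(x) \rangle + i\,\omega(x, \bar\phi(x))$, on the open subset of $\Sph$ where this product is non-zero. At a translated point $x$ of translation $T$ we have $\theta(x) = T$ and
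\[
d\theta(X) = \omega(X, x) + \omega\big(x, e^{-iT} d\bar\phi(X)\big) = (\bar\phi^*\bar\alpha_0 - \bar\alpha_0)(X) = 0 \,.
\]
The claim follows from Sard's theorem.
\end{proof}

Call a contact isotopy \emph{short} if the associated maps $\Phi_t$ satisfy $\| d(\Phi_t \Phi_{t'}^{-1}) - I \| < 1$ on $V \smallsetminus \{0\}$ for all $t$ and $t'$. A \emph{letter} is the class in $\G$ of a short isotopy; the letter $\tid$ is abbreviated to $1$. If $\sigma$ is a letter, then so are $\sigma^{-1}$ (reverse the isotopy) and $\rr{-\epsilon}\sigma$ for small $\epsilon$. The map $z \mapsto \frac12(z + \sigma z)$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a homeomorphism of $V$ with $2$-Lipschitz inverse, and a diffeomorphism outside the origin. So we can define $h_\sigma \colon V \to \R$ by
\[
h_\sigma \Big( \frac{z + \sigma z}{2} \Big) = \frac12 \, \omega(z, \sigma z) \,.
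\]
This function depends continuously on the map $z \mapsto \sigma z$, for uniform convergence on bounded sets. Directly from the formula, $h_{\sigma^{-1}} = -h_\sigma$, and $h_{\rr{\theta}}(v) = \tan(\theta/2)\,|v|^2$ for small $\theta$.

\begin{lemma}\label{lem:h}
The function $h_\sigma$ is conical, and $\nabla h_\sigma(v) = i(z - \sigma z)$ at $v = \frac12(z + \sigma z)$. Along a smooth path of letters $\sigma_t$ with contact Hamiltonian $H_t \leq 0$, the functions $h_{\sigma_t}$ are non-increasing in $t$.
\end{lemma}

\begin{proof}
For any smooth path of letters, regard $Z = \sigma_t z$ and $v = \frac12(z + Z)$ as functions of $(z,t)$, $z \neq 0$. We have $\omega(Z, dZ) = \omega(z, dz) + |Z|^2 H_t \, dt$, with $H_t$ evaluated at the image of $Z/|Z|$ in $L$. Therefore
\[
d \big( \tfrac12 \omega(z, Z) \big)
= \omega(z - Z, dv) + \tfrac12 \big( \omega(Z, dZ) - \omega(z, dz) \big)
= \langle i(z - Z), dv \rangle + \tfrac12 |Z|^2 H_t \, dt \,.
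\]
In the coordinates $(v,t)$ this gives both the gradient and the sign of $\partial_t h_{\sigma_t}$. By homogeneity the formula for the gradient also holds at the origin, and it is Lipschitz in $v$.
\end{proof}

A \emph{word} is a tuple of letters $\bs = (\sigma_1, \dots, \sigma_N)$ of odd length. Its \emph{product} is $\sigma_N \cdots \sigma_1 \in \G$, and its inverse is the word $\bs^{-1} = (\sigma_N^{-1}, \dots, \sigma_1^{-1})$. We define a conical function on $V^N$ by
\begin{equation}\label{eq:F}
F_{\bs}(v) = \sum_{s=1}^N h_{\sigma_s}(v_s) + Q_N(v) \,, \qquad
Q_N(v) = 2 \sum_{s < t} (-1)^{s+t} \, \omega(v_s, v_t) \,,
\end{equation}
and we set
\[
\mu(\bs) = \ind_+ F_{\bs} - n(N-1) \,.
\]
Note that $n(N-1)$ is even, so this shift does not affect admissibility.

Let $S$ be the cyclic shift $(Sv)_s = v_{s+1}$, with indices mod $N$. Because $N$ is odd, $I + S$ is invertible and $\nabla Q_N = 2i(S - S^2 + \dots - S^{N-1})$. In other words,
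\begin{equation}\label{eq:Cayley}
\nabla Q_N = 2i \, (I + S)^{-1}(S - I) \,.
\end{equation}

\begin{lemma}\label{lem:crit}
Let $\bs$ be a word with product $\tphi$, and write $v_s = \frac12(z_s + \sigma_s z_s)$. The equivariant map $v \mapsto z_1$ is a bijection from the critical points of $F_{\bs}$ to the fixed points of $\Phi$. Near a non-zero critical point $F_{\bs}$ is smooth. The corresponding point of $K$ is non-degenerate if $z_1/|z_1|$ is a non-degenerate discriminant point of $\bar\phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:h} and \eqref{eq:Cayley},
\begin{align*}
\big( (I + S) \nabla F_{\bs} \big)_s
&= i(z_s - \sigma_s z_s) + i(z_{s+1} - \sigma_{s+1} z_{s+1}) + 2i(v_{s+1} - v_s) \\
&= 2i(z_{s+1} - \sigma_s z_s) \,.
\end{align*}
So $v$ is critical if and only if $z_{s+1} = \sigma_s z_s$ for all $s$ mod $N$, which is the first claim. At a non-zero critical point all the $v_s$ are non-zero, so $F_{\bs}$ is smooth nearby. Differentiating the identity above identifies the kernel of the Hessian with $\ker(d\Phi(x) - I)$, where $x = z_1/|z_1|$. By \eqref{eq:lift}, $d\Phi(x)$ fixes $x$ and sends $X \in T_x\Sph$ to $d\bar\phi(X) - \frac12 dg(X)\,x$. If $x$ is non-degenerate, the kernel of the Hessian thus has dimension one and is the radial line. The Hessian is then non-degenerate on the tangent space of the sphere.
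\end{proof}

\begin{lemma}\label{lem:words}
Let $\bs$ and $\bt$ be words.
\begin{enumerate}
\item $\mu(\bs) + \mu(\bs^{-1}) = 2n - \nul F_{\bs}$. This equals $2n$ if the product of $\bs$ is regular.
\item $\mu(\bs)$ is invariant under cyclic permutations of the letters.
\item If $\mu(\bs) \leq a$ and $\mu(\bt) \leq b$ with $(a,b)$ admissible, then $\mu(\bs, 1, \bt) \leq a + b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $F_{\bs^{-1}}(v_N, \dots, v_1) = -F_{\bs}(v_1, \dots, v_N)$, which gives the formula. For a regular product, $\nul F_{\bs} = 0$ by Lemmas \ref{lem:crit} and \ref{lem:top} (iii).

(ii) The isometry $S$ commutes with $\nabla Q_N$, so $Q_N \circ S = Q_N$.

(iii) Let $N$ and $M$ be the lengths of $\bs$ and $\bt$, and put $q(v) = v_1 - v_2 + v_3 - \cdots$. Expanding \eqref{eq:F} on $V^N \times V \times V^M$ gives
\begin{equation}\label{eq:comp}
F_{(\bs, 1, \bt)}(v, u, v') = F_{\bs}(v) + F_{\bt}(v') + 2\,\omega\big( q(v) - u, \, q(v') - u \big) \,.
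\end{equation}
Where the left side is positive, one of the three terms is positive. Hence
\[
\{ F_{(\bs, 1, \bt)} > 0 \} \subset \{ F_{\bs}(v) > 0 \} \cup \{ F_{\bt}(v') > 0 \} \cup \{ q(v) - u \neq 0 \} \,.
\]
These three cones map equivariantly to $\{F_{\bs} > 0\}$, $\{F_{\bt} > 0\}$ and $V \smallsetminus \{0\}$. By \eqref{eq:mono} their indices are at most $a + n(N-1)$, $b + n(M-1)$ and $2n$. By \eqref{eq:sub} their union has index at most $a + b + n(N+M)$, as required.
\end{proof}

\subsection*{Definition and properties of the index}

\begin{prop}\label{prop:def}
Every $\tphi \in \G$ is the product of a word $\bs$, and the integer $\mu(\tphi) := \mu(\bs)$ is independent of the choice of $\bs$. Moreover $\mu(\rr{-\epsilon}\tphi) = \mu(\tphi)$ for all small enough $\epsilon \geq 0$.
\end{prop}

\begin{proof}
For words with regular product we have $\mu(\bs) + \mu(\bs^{-1}) = 2n$. This has two consequences.
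\begin{enumerate}
\item[(a)] \emph{$\mu$ is constant along a continuous path of words of fixed length with regular products.} Indeed, $\mu(\bs)$ and $\mu(\bs^{-1})$ are both lower semi-continuous by Lemma \ref{lem:top} (i), and their sum is constant.
\item[(b)] \emph{If the product of $\bs$ is regular, then $\mu(\bs, 1, 1) = \mu(\bs)$.} Indeed, the one-letter word $(1)$ has $F = 0$ and $\mu = 0$. So Lemma \ref{lem:words} (iii) gives $\mu(\bs, 1, 1) \leq \mu(\bs)$ and $\mu(1, 1, \bs^{-1}) \leq \mu(\bs^{-1})$. The left sides add up to $2n$, and so do the right sides.
\end{enumerate}

Let $\{\phi_t\}$ represent $\tphi$, and let $\tphi_t \in \G$ be the class of its restriction to $[0,t]$. Call a subdivision $0 = t_0 \leq t_1 \leq \dots \leq t_N = 1$ \emph{fine} if $N$ is odd and each isotopy $\{\phi_t \phi_{t_{s-1}}^{-1}\}_{t \in [t_{s-1}, t_s]}$ is short. A fine subdivision yields a word with product $\tphi$, whose letters are $\tphi_{t_s} \tphi_{t_{s-1}}^{-1}$. Every subdivision with $N$ odd and small enough mesh is fine. Conversely, every word arises from a fine subdivision of some isotopy, namely a concatenation of short ones.

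Assume that $\tphi$ is regular. Adding two division points to a fine subdivision does not change $\mu$. To see this, first put both at $t = 1$ and use (b). Then slide them to their positions and use (a): the subdivision stays fine, and the division points, listed in increasing order, move continuously. A fine subdivision has an even number of division points $t_1, \dots, t_{N-1}$, so the union (with multiplicities) of two fine subdivisions is reached from each of them by such steps. Thus $\mu$ depends only on the isotopy. Given a homotopy of isotopies with fixed endpoints, by compactness one subdivision is fine for all of them. By (a), $\mu$ depends only on $\tphi$.

Now let $\tphi$ be arbitrary and let $\bs$ be a word with product $\tphi$. For small $\epsilon \geq 0$, replacing $\sigma_N$ by $\rr{-\epsilon}\sigma_N$ gives a word $\bs^\epsilon$ with product $\rr{-\epsilon}\tphi$. Lemma \ref{lem:h} gives $F_{\bs^\epsilon} \leq F_{\bs}$, so $\mu(\bs^\epsilon) \leq \mu(\bs)$. By Lemma \ref{lem:top} (i), equality holds for small $\epsilon$. By Lemma \ref{lem:Sard} there are arbitrarily small $\epsilon > 0$ for which $\rr{-\epsilon}\tphi$ is regular. So the regular case shows that any two words with product $\tphi$ have the same $\mu$. The equality $\mu(\bs^\epsilon) = \mu(\bs)$ is then the last assertion.
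\end{proof}

We put
\[
\nul(\tphi) = 2n - \mu(\tphi) - \mu(\tphi^{-1}) \,.
\]
By Lemma \ref{lem:words} (i), this equals $\nul F_{\bs}$ for every word $\bs$ with product $\tphi$.

\begin{prop}[Non-linear Maslov index]\label{prop:mu}
The map $\mu \colon \G \to \Z$ has the following properties.
\begin{enumerate}
\item\label{p:tri} \emph{Triangle inequality:} if $\mu(\tphi) \leq a$ and $\mu(\tpsi) \leq b$ with $(a,b)$ admissible, then $\mu(\tphi\,\tpsi) \leq a + b$.
\item\label{p:conj} \emph{Conjugation invariance:} $\mu(\tphi\,\tpsi) = \mu(\tpsi\,\tphi)$.
\item\label{p:Reeb} \emph{Reeb flow:} $\mu(\rr{T}) = 2n \lceil T/2\pi \rceil$, and $\mu(\rr{2\pi}\tphi) = \mu(\tphi) + 2n$.
\item\label{p:mono} \emph{Monotonicity:} $\tphi \leq \tpsi$ implies $\mu(\tphi) \leq \mu(\tpsi)$.
\item\label{p:reg} \emph{Regular elements:} $\nul$ vanishes on regular elements, and $\mu$ is constant along smooth paths of regular elements.
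\item\label{p:disc} \emph{Discriminant points:} if $\mu(\tphi) \leq a$, if the discriminant points of $\bar\phi$ lie in a cone $W \subset V \smallsetminus \{0\}$ with $\ind W \leq b$, and if $(a,b)$ is admissible, then $\mu(\tphi) + \nul(\tphi) \leq a + b$. If all discriminant points of $\bar\phi$ are non-degenerate, then $\nul(\tphi) \leq 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bs$ and $\bt$ be words with products $\tphi$ and $\tpsi$. The word $(\bt, 1, \bs)$ has product $\tphi\,\tpsi$, and its cyclic permutation $(\bs, \bt, 1)$ has product $\tpsi\,\tphi$. So (\ref{p:tri}) and (\ref{p:conj}) follow from Lemma \ref{lem:words}.

(\ref{p:Reeb}) Take the word consisting of $N$ letters $\rr{T/N}$, with $N$ large and odd. The space $V^N$ is the orthogonal sum of the eigenspaces $E_l = \ker(S - e^{2\pi i l/N})$, $|l| \leq \frac{N-1}{2}$, each equivariantly isomorphic to $V$. Writing $v^{(l)}$ for the component of $v$ in $E_l$, we get from \eqref{eq:Cayley}
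\[
F(v) = \sum_l \Big( \tan \frac{T}{2N} - \tan \frac{\pi l}{N} \Big) \, |v^{(l)}|^2 \,.
\]
Let $E$ be the sum of the $E_l$ with $2\pi l < T$. Inclusion and orthogonal projection give equivariant maps in both directions between $E \smallsetminus \{0\}$ and $\{F > 0\}$. Hence $\ind_+ F = \dim_\R E = n(N-1) + 2n \lceil T/2\pi \rceil$, which is the first formula. In particular $\mu(\rr{\pm 2\pi}) = \pm 2n$ is even. Applying (\ref{p:tri}) twice gives $\mu(\rr{2\pi}\tphi) \leq \mu(\tphi) + 2n$ and $\mu(\tphi) \leq \mu(\rr{2\pi}\tphi) - 2n$.

(\ref{p:mono}) The element $\tphi\,\tpsi^{-1}$ is represented by a non-positive isotopy. The letters of a fine subdivision of this isotopy have $h \leq 0$, by Lemma \ref{lem:h}. The function of this word is thus at most $Q_N = F_{(1, \dots, 1)}$, and so $\mu(\tphi\,\tpsi^{-1}) \leq \mu(\tid) = 0$. Now apply (\ref{p:tri}) to $\tphi = (\tphi\,\tpsi^{-1})\,\tpsi$ with $a = 0$.

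(\ref{p:reg}) The first claim is in Lemma \ref{lem:words} (i). Let $\tphi_t$ be a smooth path of regular elements, and let $\bs$ be a word with product $\tphi_{t_0}$. For $t$ near $t_0$, apply (a) from the proof of Proposition \ref{prop:def} to the words $(\bs, 1, \tphi_t \tphi_{t_0}^{-1})$.

(\ref{p:disc}) In the notation of Lemma \ref{lem:crit}, the cone $\{v \mid z_1 \in W\}$ contains all non-zero critical points of $F_{\bs}$. It has index at most $b$ by \eqref{eq:mono}, so the first claim follows from Lemma \ref{lem:top} (iii). The second follows from Lemmas \ref{lem:crit} and \ref{lem:top} (iv).
\end{proof}

\begin{rmk}\label{rmk:same}
Although we do not need this, $\mu$ is the index of \cite{GKPS}. With the alternating sum $q$ as base variable, \eqref{eq:comp} is their composition formula. Words of the form $(\sigma_1, 1, \sigma_2, 1, \dots)$ therefore give based families of generating functions in their sense, going from $Q_N$ to $F_{\bs}$. They measure the drop along such a family of the \v{C}ech index of $\{f \leq 0\}$, which is $d - \ind_+ F$ by Lemma \ref{lem:top} (ii) applied to $-F$. This drop is $\ind_+ F_{\bs} - \ind_+ Q_N = \mu(\bs)$.
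\end{rmk}

\section{Spectral selectors}\label{sec:c}

By Propositions \ref{prop:def} and \ref{prop:mu} (\ref{p:Reeb}), (\ref{p:mono}), the function $T \mapsto \mu(\rr{-T}\tphi)$ is right-continuous and non-increasing, and it drops by $2n$ when $T$ increases by $2\pi$. As in \cite{AAS}, we can thus set
\[
c_j(\tphi) = \min \big\{\, T \in \R \mid \mu(\rr{-T}\tphi) \leq -j \,\big\} \,.
\]
Clearly $c_j \leq c_{j+1}$. The next lemma translates the properties of $\mu$ into those of the $c_j$.

\begin{lemma}\label{lem:dict}
Let $T \in \R$ and $\tchi = \rr{-T}\tphi$. Then
\begin{align}
c_j(\tphi) \leq T &\iff \mu(\tchi) \leq -j \,, \label{eq:le} \\
c_j(\tphi) \geq T &\iff \mu(\tchi) + \nul(\tchi) > -j \,. \label{eq:ge}
\end{align}
\end{lemma}

\begin{proof}
The first equivalence restates the definition. It shows that $c_j(\tphi) \geq T$ if and only if $\lim_{\epsilon \to 0^+} \mu(\rr{\epsilon}\tchi) > -j$. By Lemma \ref{lem:Sard}, this monotone limit can be computed along values of $\epsilon$ for which $\rr{\epsilon}\tchi$ is regular. For small such $\epsilon$, Proposition \ref{prop:mu} (\ref{p:reg}), (\ref{p:conj}) and Proposition \ref{prop:def} give
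\[
\mu(\rr{\epsilon}\tchi) = 2n - \mu(\rr{-\epsilon}\tchi^{-1}) = 2n - \mu(\tchi^{-1}) = \mu(\tchi) + \nul(\tchi) \,. \qedhere
\]
\end{proof}

We now go through the statements of Theorem \ref{thm:main}, keeping the notation $\tchi = \rr{-T}\tphi$. The discriminant points of $\bar\chi$ are the translated points of $\bar\phi$ of translation $T$, with the same notion of non-degeneracy.

\subsection*{Spectrality}

For $T = c_j(\tphi)$, Lemma \ref{lem:dict} gives $\nul(\tchi) > 0$. So $\tchi$ is not regular, that is, $T \in \Ab(\tphi)$.

\subsection*{Normalization}

From $\mu(\rr{-T}) = -2n \lfloor T/2\pi \rfloor$ we get $c_j(\tid) = 2\pi \lceil j/2n \rceil$.

\subsection*{Relation with translated points}

Suppose that $c_j(\tphi) = c_{j+m}(\tphi) = T$ with $m \geq 1$. By Lemma \ref{lem:dict},
\[
\mu(\tchi) \leq -j - m \qquad \text{and} \qquad \mu(\tchi) + \nul(\tchi) > -j \,.
\]
Hence $\nul(\tchi) \geq 2$, and by Proposition \ref{prop:mu} (\ref{p:disc}) some translated point of $\bar\phi$ is degenerate. This proves the first assertion. The same proposition, with $a = -j-m$ and $b = m$, gives the following.
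\begin{itemize}
\item[($*$)] \emph{If $(j+m, m)$ is admissible, no cone of index at most $m$ contains all the translated points of $\bar\phi$ of translation $T$.}
\end{itemize}
A finite subset of $\Sph/\Z_p$ lies in a disjoint union of open balls, which has index at most $1$. So there are infinitely many translated points of translation $T$ whenever $(j+m, m)$ is admissible. For $m = 1$ this is the case if $k$ is even or $j$ is odd. For $m > 1$ we also have $c_{j+2}(\tphi) = T$, and the pair $(j+2, 2)$ is admissible.

\subsection*{Non-degeneracy}

Apply ($*$) with $T = 0$, $j = -2n+1$ and $m = 2n-1$, so that $j + m = 0$ is even. The complement of a point in $\Sph/\Z_p$ has no cohomology in degree $2n-1$, so its index is at most $2n-1$. Hence it cannot contain the images of all the discriminant points of $\bar\phi$. Since the discriminant points form a $\Z_p$-invariant set, they fill $\Sph$, and $\bar\phi = \mathrm{id}$.

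\subsection*{Composition with the Reeb flow, periodicity and monotonicity}

These follow from \eqref{eq:le} together with, respectively, the identity $\rr{-T'}\rr{T} = \rr{-(T'-T)}$, the second formula of Proposition \ref{prop:mu} (\ref{p:Reeb}), and Proposition \ref{prop:mu} (\ref{p:mono}).

\subsection*{Continuity}

Let $\{\gamma_t\}$ represent $\tphi\,\tpsi^{-1}$ and have Hamiltonian $H_t$. Choose a smooth function $M(t) \geq \max H_t$ and put $C(t) = \int_0^t M$. The isotopy $\{r_{-C(t)} \circ \gamma_t\}$ has Hamiltonian $H_t \circ r_{C(t)} - M(t) \leq 0$. Thus $\rr{-C(1)}\tphi \leq \tpsi$, and so $c_j(\tphi) - c_j(\tpsi) \leq C(1)$. Letting $M$ tend uniformly to $\max H_t$ gives the upper bound. The lower bound is obtained in the same way from smooth functions below $\min H_t$.

For $\mathcal{C}^1$-continuity at $\tphi$, use Lemma \ref{lem:Sard} to choose $T_- < c_j(\tphi) < T_+$ outside $\Ab(\tphi)$ and as close to $c_j(\tphi)$ as desired. Then $|\Phi(x) - e^{iT_\pm}x|$ has a positive lower bound on $\Sph$. Let $\{\gamma_t\}$ be an isotopy that starts at the identity and stays in a small $\mathcal{C}^1$-neighborhood of it, and let $\widetilde\gamma_t$ be the corresponding path in $\G$. Formula \eqref{eq:lift} involves only first derivatives, so the $\widetilde\gamma_t$ act on $V$ by maps that are uniformly close to the identity on bounded sets. Hence the elements $\rr{-T_\pm}\widetilde\gamma_t\,\tphi$ are regular for all $t$. By Proposition \ref{prop:mu} (\ref{p:reg}) their index $\mu$ does not depend on $t$, and \eqref{eq:le} gives $T_- < c_j(\widetilde\gamma_1\tphi) \leq T_+$.

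\subsection*{Triangle inequality}

Let $T = c_j(\tphi)$ and $T' = c_l(\tpsi)$. Then $\mu(\rr{-T}\tphi) \leq -j$ and $\mu(\tpsi\,\rr{-T'}) = \mu(\rr{-T'}\tpsi) \leq -l$. The pair $(-j,-l)$ is admissible, so Proposition \ref{prop:mu} (\ref{p:conj}) and (\ref{p:tri}) give
\[
\mu\big( \rr{-T-T'}\,\tphi\,\tpsi \big) = \mu\big( (\rr{-T}\tphi)(\tpsi\,\rr{-T'}) \big) \leq -j - l \,.
\]
By \eqref{eq:le}, $c_{j+l}(\tphi\,\tpsi) \leq T + T'$.

\subsection*{Conjugation invariance}

For $T \in \Tw\Z$ the element $\rr{T}$ is the class of a loop, so it is central in $\G$. Proposition \ref{prop:mu} (\ref{p:conj}) then gives $\mu(\rr{-T}\,\tpsi\,\tphi\,\tpsi^{-1}) = \mu(\rr{-T}\tphi)$. By \eqref{eq:le}, the numbers $c_j(\tpsi\,\tphi\,\tpsi^{-1})$ and $c_j(\tphi)$ have the same upper bounds in $\Tw\Z$.

\subsection*{Poincar\'e duality}

By Proposition \ref{prop:mu} (\ref{p:conj}) we have $\mu(\tchi) + \nul(\tchi) = 2n - \mu(\tchi^{-1}) = 2n - \mu(\rr{T}\tphi^{-1})$. So \eqref{eq:ge} and \eqref{eq:le} give, for every $T \in \R$,
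\[
c_j(\tphi) \geq T
\iff \mu(\rr{T}\tphi^{-1}) \leq j + 2n - 1
\iff c_{-j-(2n-1)}(\tphi^{-1}) \leq -T \,.
\]
Hence $c_j(\tphi) = -c_{-j-(2n-1)}(\tphi^{-1})$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
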